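# A short proof of the Oliveira–Viana theorem on measures of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira and Viana proved that a $C^1$ local diffeomorphism of degree $p$ which expands all lower-dimensional volumes by factors less than $p$ has topological entropy $\log p$ and a measure of maximal entropy. They also showed that this measure is unique if the map is topologically mixing. We give a short proof from two elementary estimates: a lower bound on the volume of the image of a Bowen ball, and the contraction of $\int|\nabla u|$ by the transfer operator. The proof uses no hyperbolic times, generating partitions or Rokhlin formula. On a connected manifold, and for $p\ge2$, it gives uniqueness without any mixing or transitivity assumption.

## 1. Introduction

Let $M$ be a compact $d$-dimensional Riemannian manifold without boundary, and let $m$ be its normalized volume. Let $f:M\to M$ be a $C^1$ local diffeomorphism under which every point has exactly $p$ preimages. Put $Jf=|\det Df|$ and $C_k=\max_x\|\Lambda^kDf(x)\|$, with $C_0=1$. The hypothesis of Oliveira and Viana is

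$$C_k<p\qquad\text{for }1\le k\le d-1. \tag{H}$$

All measures are Borel probabilities, and $\mu(u)$ means $\int u\,d\mu$. The transfer operator and its normalization are

$$\mathcal Lu(x)=\sum_{f(y)=x}u(y),\qquad P=\mathcal L/p .$$

We keep the terminology of [OV]. A *maximal eigenmeasure* is a measure with $\mathcal L^*\mu=p\mu$, that is, $P^*\mu=\mu$. A *maximizing measure* is an invariant measure with $h_\mu(f)=h_{\rm top}(f)$. The map is *topologically mixing* if every nonempty open set $U$ satisfies $f^N(U)=M$ for some $N$.

**Theorem.** *Assume* (H).

**(a)** *We have $h_{\rm top}(f)=\log p$. Maximal eigenmeasures exist, and each of them is maximizing.*

**(b)** *If $M$ is connected and $p\ge2$, there is exactly one maximizing measure. It is the weak limit of the measures $p^{-n}Jf^n\,dm$.*

**(c)** *If $f$ is topologically mixing, the maximizing measure is unique and is positive on every nonempty open set.*

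Parts (a) and (c) together are Theorem A of [OV]. Part (b) strengthens its uniqueness assertion.

### Previous proofs

The proof in [OV] first uses Ruelle's inequality to show that measures of large entropy have positive Lyapunov exponents. It then obtains a positive density of hyperbolic times, constructs generating partitions, and proves Rokhlin's entropy formula. With the Brin–Katok formula and Jensen's inequality, this gives the entropy and shows that maximizing measures have constant Jacobian. Finally, a covering construction at hyperbolic times shows that any two ergodic maximizing measures are equivalent.

Related results cover other classes of maps, with at least as much machinery.

- Buzzi [B] treats smooth entropy-expanding maps by symbolic dynamics.
- Varandas and Viana [VV] treat equilibrium states of non-uniformly expanding maps using hyperbolic times.
- Pinheiro and Varandas [PV] prove uniqueness among expanding measures of strongly transitive maps using induced Markov maps.
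- Delplanque and Li [DL] prove finiteness and statistical properties for strongly entropy-expanding $C^\infty$ maps using Yomdin theory and countable Markov shifts.

I know of no earlier proof of the full $C^1$ theorem that is simpler than the original.

### What is new

We keep the initial application of Ruelle's inequality, which takes three lines and is reproved below. The main argument is replaced by two estimates.

1. If $\nu$ has no negative exponent, then $h_\nu(f)+\nu(\varphi)$ is at most the growth rate of $\int e^{S_n\varphi}Jf^n\,dm$, where $S_n\varphi=\sum_{j<n}\varphi\circ f^j$. Taking $\varphi=0$ gives the upper bound on entropy.
2. The identity $\|(Df)^{-1}\|\,Jf=\|\Lambda^{d-1}Df\|$ shows that $P$ contracts $\int|\nabla u|\,dm$ by the factor $C_{d-1}/p$. This controls the growth rate in the first estimate for small $\varphi$, and uniqueness follows.

Hyperbolic times, Pliss's lemma, generators, Jacobians of measures, the Rokhlin and Brin–Katok formulas, and the covering construction are all unnecessary. To my knowledge this proof is new, and so is part (b) for $d\ge2$.

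The ideas have precedents. Bounds on entropy by volume growth go back to Przytycki [P] and Newhouse [N], for $C^{1+\alpha}$ maps. Dinh and Sibony [DS] construct the equilibrium measure of a meromorphic map of large topological degree from gradient estimates and a Poincaré inequality; see [OP] for uniformly quasiregular maps. In dimension one, Butterley, Kiamari and Liverani [BKL] differentiate the transfer operator to obtain a spectral gap without expansion. Deducing uniqueness from the first-order behaviour of pressure is classical [W, Chapter 9].

## 2. Standard facts

Besides the basic properties of entropy, we use three textbook results.

**(A) The variational principle** [W, Chapters 8 and 9]. Let $F:M\to M$ and $\Psi:M\to\mathbb R$ be continuous, and let $\nu$ be $F$-invariant. Then

$$h_\nu(F)+\nu(\Psi)\le\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log\ \sup_E\sum_{x\in E}\exp\sum_{i=0}^{n-1}\Psi(F^ix).$$

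Here $E$ ranges over the $(n,\varepsilon)$-separated sets: distinct $x,y\in E$ satisfy $\operatorname{dist}(F^ix,F^iy)>\varepsilon$ for some $0\le i<n$. Moreover, $h_{\rm top}(F)$ is the supremum of the entropies of ergodic measures, and the entropy of an invariant measure is the average of the entropies of its ergodic components.

**(B) Oseledets' theorem and Ruelle's inequality** [O, R]. Let $\nu$ be ergodic for $f$. There are numbers $\lambda_1\ge\dots\ge\lambda_d$ such that, for $\nu$-almost every $x$,

$$\tfrac1n\log\sigma_i(Df^n(x))\to\lambda_i,$$

where $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. They satisfy $h_\nu(f)\le\sum_i\max(\lambda_i,0)$. Recall that $\|\Lambda^kA\|=\sigma_1(A)\cdots\sigma_k(A)$ and $\|A^{-1}\|=1/\sigma_d(A)$.

**(C) The Poincaré inequality.** Put $V(u)=\int|\nabla u|\,dm$. If $M$ is connected, there is $K_0$ such that

$$\int|u-m(u)|\,dm\le K_0V(u)\qquad\text{for all }u\in C^1(M).$$

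This follows from the case of a Euclidean ball [E, §5.8.1]. Indeed, cover $M$ by finitely many coordinate balls. On each, $u$ is within $O(V(u))$ of a constant in $L^1$. The constants of overlapping balls differ by $O(V(u))$, and so, by connectedness, do all the constants.

We also use the change of variables formula, in the form

$$\int u\,Jf^n\,dm=\int\sum_{f^n(y)=x}u(y)\,dm(x)=p^n\,m(P^nu). \tag{1}$$

## 3. The entropy

**Lemma 1.** *Maximal eigenmeasures exist. Each such measure $\mu$ is invariant and has $h_\mu(f)\ge\log p$. If $U$ is open and $f^N(U)=M$, then $\mu(U)\ge p^{-N}$.*

*Proof.* The operator $P$ on $C(M)$ is positive and $P1=1$. Hence any weak limit point of $\frac1n\sum_{j<n}(P^*)^jm$ is a maximal eigenmeasure.

Let $\mu$ be any maximal eigenmeasure. It is invariant because $P(u\circ f)=u$. The equality of measures $\mu=(P^*)^n\mu$ says that, for every Borel set $A$,

$$\mu(A)=p^{-n}\int\#\big(A\cap f^{-n}(x)\big)\,d\mu(x). \tag{2}$$

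This gives the last assertion.

Now take a finite Borel partition $\alpha$ such that $f$ is injective on each atom. Then $f^n$ is injective on each atom of $\alpha_n=\bigvee_{j<n}f^{-j}\alpha$. By (2), these atoms have measure at most $p^{-n}$. Thus $H_\mu(\alpha_n)\ge n\log p$, and $h_\mu(f)\ge\log p$. ∎

For continuous $\varphi:M\to\mathbb R$, define

$$Q(\varphi)=\limsup_{n\to\infty}\frac1n\log\int e^{S_n\varphi}Jf^n\,dm .$$

By (1), $Q(0)=\log p$.

**Lemma 2.** *Assume* (H). *Let $\nu$ be ergodic, with $h_\nu(f)\ge\log p$ and $h_\nu(f)>0$. Then, for every continuous $\varphi$,*

$$h_\nu(f)+\nu(\varphi)\le Q(\varphi).$$

*Proof.* Suppose that exactly $k$ exponents of $\nu$ are positive. By (B),

$$h_\nu(f)\le\lambda_1+\dots+\lambda_k\le\log C_k .$$

Our assumptions exclude $k=0$ and $1\le k\le d-1$. Hence $\lambda_d>0$.

Fix $N\ge1$, put $F=f^N$, and define the continuous functions

$$a_N(x)=\tfrac12\min\{1,\sigma_d(DF(x))\},\qquad \Psi=S_N\varphi-1+d\log a_N .$$

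By compactness and the continuity of $DF$, the following holds for every sufficiently small $\delta\in(0,1)$. For each $x$, the inverse branch of $F$ sending $Fx$ to $x$ is defined on $B(Fx,\delta)$, and its derivative there has norm at most $2\|DF(x)^{-1}\|\le1/a_N(x)$. Therefore

$$F(B(x,r))\supset B\big(Fx,\,a_N(x)r\big)\qquad(x\in M,\ 0<r\le\delta). \tag{3}$$

We also take $\delta$ so small that $|S_N\varphi(x)-S_N\varphi(y)|\le1$ whenever $\operatorname{dist}(x,y)<\delta$.

Put

$$B_n(x)=\{y:\operatorname{dist}(F^ix,F^iy)<\delta\text{ for }0\le i\le n\},\qquad r_n(x)=\delta\prod_{i<n}a_N(F^ix)\le\delta .$$

We claim that

$$F^n(B_n(x))\supset B\big(F^nx,\,r_n(x)\big). \tag{4}$$

This is clear for $n=0$. If it holds for $n$, then (3) shows that every point of $B(F^{n+1}x,r_{n+1}(x))$ has the form $F^{n+1}y$ with $y\in B_n(x)$. Since $r_{n+1}(x)\le\delta$, this $y$ lies in $B_{n+1}(x)$. This proves (4).

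There is $c>0$ such that every ball of radius $r\le1$ has volume at least $cr^d$. By (1) and (4),

$$\int_{B_n(x)}JF^n\,dm\ge m\big(F^n(B_n(x))\big)\ge c\,r_n(x)^d .$$

On $B_n(x)$ we also have $S_{nN}\varphi\ge S_{nN}\varphi(x)-n$. Hence

$$\int_{B_n(x)}e^{S_{nN}\varphi}Jf^{nN}\,dm\ \ge\ c\,\delta^d\exp\sum_{i<n}\Psi(F^ix).$$

If $E$ is $(n,2\delta)$-separated for $F$, the sets $B_n(x)$, $x\in E$, are disjoint. Summing over $E$ gives

$$\sum_{x\in E}\exp\sum_{i<n}\Psi(F^ix)\le\frac1{c\,\delta^d}\int e^{S_{nN}\varphi}Jf^{nN}\,dm .$$

Now (A), which does not require $\nu$ to be ergodic for $F$, gives $h_\nu(F)+\nu(\Psi)\le NQ(\varphi)$. Dividing by $N$, we obtain

$$h_\nu(f)+\nu(\varphi)-\frac1N+d\int\frac1N\log a_N\,d\nu\le Q(\varphi).$$

The functions $\frac1N\log a_N$ are uniformly bounded. By (B), they converge $\nu$-almost everywhere to $\min(0,\lambda_d)=0$. Letting $N\to\infty$ proves the lemma. ∎

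**Proof of (a).** An ergodic measure with entropy greater than $\log p$ would contradict Lemma 2 with $\varphi=0$. So $h_{\rm top}(f)\le\log p$ by (A). Lemma 1 gives the remaining assertions. ∎

## 4. Uniqueness

For Lemma 3 and part (b), assume (H), that $M$ is connected, and that $p\ge2$. Then $\theta=C_{d-1}/p<1$.

**Lemma 3.** *The measures $(P^*)^nm=p^{-n}Jf^n\,dm$ converge weakly to a maximal eigenmeasure $\mu$. There is $K$ such that, for all $u\in C^1(M)$,*

$$V(Pu)\le\theta\,V(u), \tag{5}$$

$$\int|u-\mu(u)|\,dm\le K\,V(u). \tag{6}$$

*Proof.* Locally, $Pu$ is the average of $u\circ g$ over the $p$ inverse branches $g$ of $f$. So $Pu$ is $C^1$, and

$$|\nabla Pu|\le P\big(|\nabla u|\,\|(Df)^{-1}\|\big).$$

Integrate, and use (1) and the identity $\|(Df)^{-1}\|\,Jf=\sigma_1\cdots\sigma_{d-1}=\|\Lambda^{d-1}Df\|$. This gives

$$V(Pu)\le\frac1p\int|\nabla u|\,\|\Lambda^{d-1}Df\|\,dm\le\theta\,V(u),$$

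which is (5).

Next, (1) and (C) give

$$|m(Pu)-m(u)|=\frac1p\left|\int\big(u-m(u)\big)Jf\,dm\right|\le K_1V(u),\qquad K_1=\frac{K_0\max Jf}{p}.$$

Applying this to $P^nu$ and using (5), we get

$$|m(P^{n+1}u)-m(P^nu)|\le K_1\theta^nV(u).$$

So $m(P^nu)$ converges, and its limit is within $K_1V(u)/(1-\theta)$ of $m(u)$. Since $C^1(M)$ is dense in $C(M)$, the probabilities $(P^*)^nm$ converge weakly. Their limit $\mu$ is fixed by $P^*$. By (C), inequality (6) holds with $K=K_0+K_1/(1-\theta)$. ∎

**Proof of (b).** The measure $\mu$ of Lemma 3 is maximizing, by (a). Almost every ergodic component of a maximizing measure is maximizing, by (A). It therefore suffices to rule out an ergodic maximizing measure $\nu\ne\mu$.

Suppose that such a $\nu$ exists. Some $C^1$ function has different integrals for $\mu$ and $\nu$. Changing its sign if necessary and adding a constant, we obtain $\varphi\in C^1(M)$ with

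$$\mu(\varphi)<0<\nu(\varphi).$$

Fix $\kappa>0$ such that $\mu(\varphi)+\kappa V(\varphi)<0$, and give $C^1(M)$ the norm

$$\|u\|=|\mu(u)|+\kappa V(u).$$

By (6), this norm is equivalent to $m(|u|)+V(u)$. The product rule then gives a constant $L$ such that $\|wu\|\le L\|w\|_{C^1}\|u\|$ for all $u,w\in C^1(M)$. By (5) and $P^*\mu=\mu$, we have

$$\|Pu\|\le\|u\|\ \text{ for all }u,\qquad \|Pv\|\le\theta\|v\|\ \text{ if }\mu(v)=0 .$$

For $t>0$, let $P_tu=P(e^{t\varphi}u)$. Write $u=b+v$, where $b=\mu(u)$ is a constant and $\mu(v)=0$. Then $\|u\|=|b|+\|v\|$, and

$$P_tu=b\,P(e^{t\varphi})+Pv+P\big((e^{t\varphi}-1)v\big).$$

Consequently,

$$\|P_tu\|\le\|e^{t\varphi}\|\,|b|+\big(\theta+L\|e^{t\varphi}-1\|_{C^1}\big)\|v\| .$$

As $t\downarrow0$, the coefficient of $\|v\|$ tends to $\theta<1$. The coefficient of $|b|$ is

$$\|e^{t\varphi}\|=\mu(e^{t\varphi})+\kappa t\int e^{t\varphi}|\nabla\varphi|\,dm=1+t\big(\mu(\varphi)+\kappa V(\varphi)\big)+O(t^2).$$

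We can therefore fix $t>0$ for which both coefficients are at most $1$. Then $\|P_tu\|\le\|u\|$ for all $u$, so $\|P_t^n1\|\le1$ for all $n$. By the equivalence of norms, $m(P_t^n1)$ is bounded.

Since $P_t^n1=P^n(e^{tS_n\varphi})$, formula (1) gives

$$\int e^{tS_n\varphi}Jf^n\,dm=p^n\,m(P_t^n1)=O(p^n).$$

Thus $Q(t\varphi)\le\log p$. But Lemma 2 gives $Q(t\varphi)\ge\log p+t\,\nu(\varphi)>\log p$, a contradiction. ∎

**Proof of (c).** Take a nonempty connected open set $U\ne M$, and $N$ with $f^N(U)=M$. Then $M$ is connected. Also $f$ is not injective, so $p\ge2$. By (b), the maximizing measure is unique. By (a), it is a maximal eigenmeasure, so Lemma 1 shows that it is positive on every nonempty open set. ∎

This completes the proof of the Theorem.

## 5. Two remarks

**Exponential mixing.** In the setting of (b), Lemma 3 also gives decay of correlations at an explicit rate. Let $v\in C^1(M)$ have $\mu(v)=0$. Apply (6) to $\sqrt{v^2+\varepsilon}$, let $\varepsilon\to0$, and then apply (6) to $v$. This gives

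$$\mu(|v|)\le m(|v|)+KV(v)\le2KV(v).$$

Take $v=P^nu-\mu(u)$ and use $\mu(u\cdot\psi\circ f^n)=\mu(\psi\,P^nu)$. For $u\in C^1(M)$ and $\psi\in C(M)$ we obtain

$$\big|\mu(u\cdot\psi\circ f^n)-\mu(u)\mu(\psi)\big|\le2K\,(C_{d-1}/p)^n\,V(u)\,\|\psi\|_\infty .$$

**Sharpness.** Part (b) fails if equality is allowed in (H). The torus map $f(x,y)=(2x,y)$ has $C_1=p=2$, and $\mathrm{Leb}\times\delta_y$ is maximizing for every $y$.
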